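# Generic validity and dense failure of the conformal Hodge theorem

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Throughout, $M$ is a closed manifold of even dimension $n\ge4$, not necessarily orientable. Metrics are smooth and Riemannian.

For $0\le k<n/2$, Branson and Gover [BG] construct conformally invariant operators on $k$-forms. After rescaling by nonzero constants, they are
$$L_k=\delta Q_{k+1}d=(\delta d)^{n/2-k}+\text{lower order terms}.$$
These define the elliptic detour complexes, and $L_0$ is the critical GJMS operator. The space of *conformal harmonics*
$$\mathcal H^k=\{F\in\Omega^k: dF=0,\ \delta Q_kF=0\}$$
is finite dimensional and conformally invariant.

The conformal Hodge theorem [BG, Theorem 2.6] is conditional: **if** $\ker L_{k-1}=\ker d$ (*strong regularity*), then $\mathcal H^k\to H^k(M;\mathbb R)$ is an isomorphism. Surjectivity of this map is called *regularity*. Branson and Gover state the expectation that regularity holds generically.

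**Best previous results.** The following account is from memory.

* Eastwood and Singer [ES] treat $n=4$, $k=1$. They prove regularity for Einstein metrics and give an example where strong regularity fails.
* Gursky [Gu] proves in dimension 4 that $L_0\ge0$, with kernel the constants, if the Yamabe constant and total $Q$-curvature are nonnegative.
* Gover and Šilhan [GS] factor the operators and describe their kernels for Einstein metrics. Aubry and Guillarmou [AG] relate the kernels to harmonic forms on Poincaré–Einstein fillings.
* The conformal Laplacian is generically invertible [GHJL] and can have arbitrarily many negative eigenvalues on any closed manifold of dimension at least 3 [CGJP]. The latter paper also gives higher order examples on particular manifolds.

I know of no previous proof of the Branson–Gover expectation, and of no previous example where regularity fails. The first theorem proves the expectation in its strong form, on every $M$ and in all degrees.

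**Theorem 1.** *There is a conformally invariant set $\mathcal U$ of metrics on $M$, open in $C^{n/2-1}$ and dense in $C^\infty$, on which*
$$\ker L_k=\ker d\quad(0\le k<n/2),\qquad \mathcal H^k\xrightarrow{\ \cong\ }H^k(M;\mathbb R)\quad(0\le k\le n/2).$$
*A line segment of metrics with an endpoint in $\mathcal U$ has only finitely many points outside $\mathcal U$.*

Thus generically the detour cohomology $H^k_L$ is de Rham cohomology, and the critical GJMS operator annihilates only locally constant functions.

In degrees $0$ and $n/2$ the Hodge isomorphism always holds. The second theorem shows that "generic" cannot be removed in any other degree, on any manifold. Put
$$1\le p\le \tfrac n2-1,\qquad m=\tfrac n2-p,\qquad \mathcal U_p=\{g:\ker L_{p-1}=\ker d\},$$
$$\tau=6p^2+9pm+2m-2pm^2 .$$

**Theorem 2.** *The set $\mathcal U_p$ is $C^m$-open, but each of the following sets of metrics is $C^{m-1}$-dense.*

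* **(a)** *For any given nonzero $\mathfrak c\in H^p(M;\mathbb R)$, the metrics for which $\mathfrak c$ has no conformally harmonic representative.*
* **(b)** *For any given $N$, the metrics for which $L_{p-1}$ has at least $N$ negative eigenvalues.*
* **(c)** *The complement of $\mathcal U_p$, that is, the metrics admitting a nonzero exact conformally harmonic $p$-form.*
* **(d)** *If $\tau>0$, the metrics in $\mathcal U_p$ with $L_{p-1}\ge0$.*

By (a), all conformal structures on $M$ are regular in degree $p$ if and only if $b_p(M)=0$. By (d), every closed manifold of even dimension $4\le n\le12$ has a metric whose critical GJMS operator is nonnegative and annihilates only locally constant functions.

**Method.** A metric oscillation of frequency $\lambda$ and amplitude $\lambda^{-m}$ acts, as $\lambda\to\infty$, like a potential added to $Q_p$. We compute this potential exactly. The mechanism is modelled on correctors in homogenisation (Murat–Tartar) and on high-frequency backreaction in relativity (Isaacson, Burnett).

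## 2. The quadratic form

Fix $p$. By [BG, Theorem 2.8 and §4.1], $Q=Q_p$ is formally self-adjoint. It is a universal $O(n)$-invariant polynomial in $\nabla$ and curvature, of weight $2m$, where $\nabla$ has weight 1 and curvature has weight 2.

Write $(\cdot,\cdot)$ for the $L^2$ product and $\|\cdot\|_j$ for Sobolev norms. Let $Z\supset E$ be the closed and the exact $p$-forms of Sobolev class $m$. These spaces do not depend on the metric. Define
$$B_g(F,F')=\int_M\langle QF,F'\rangle\,dv_g\qquad(F,F'\in Z).$$
Convergence of bilinear forms always means norm convergence on $Z$.

Put $\Pi_\xi=|\xi|^{-2}\,\xi\wedge\iota_\xi$. This is the principal symbol of the $L^2$ projection $P$ onto exact forms. The principal part of $L_{p-1}$ shows that
$$\mathcal A=PQP+(1-P)(1+\Delta)^m(1-P)$$
is a self-adjoint classical pseudodifferential operator with principal symbol $|\xi|^{2m}$. It commutes with $P$. Elliptic theory gives the following.

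* For large $\Lambda$, the form $B_g+\Lambda(\cdot,\cdot)$ is coercive on $Z$.
* The radical of $B_g|_E$ is $\ker\mathcal A=d(\ker L_{p-1})=E\cap\mathcal H^p$. So $g\in\mathcal U_p$ exactly when $B_g|_E$ is nondegenerate.
* The operator $G_\Lambda=(\mathcal A+\Lambda)^{-1}P$ is classical, with principal symbol $|\xi|^{-2m}\Pi_\xi$. If $g\in\mathcal U_p$, the same holds for $G=\mathcal A^{-1}P$. In that case $F-GQF$ is the unique conformal harmonic cohomologous to a given smooth closed $F$.

We use three standard facts about symmetric forms that are sums of a coercive form and a compact form. Such forms have finite index and nullity.

**(F1)** If $b_j\to b$, any sequence of unit vectors in the radicals of the $b_j$ subconverges to a vector in the radical of $b$. In particular, nullity is upper semicontinuous.

**(F2)** For $b'$ near $b$, we have $\operatorname{ind}b\le\operatorname{ind}b'\le\operatorname{ind}b+\operatorname{nul}b$.

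**(F3)** Suppose the derivative of a $C^1$ path $b(t)$ at $t_0$ is negative definite on the radical of $b(t_0)$. Then $b(t)$ is nondegenerate for nearby $t\ne t_0$, and its index increases across $t_0$ by $\operatorname{nul}b(t_0)$.

**Lemma 3.** *The map $g\mapsto B_g$ is $C^m$-continuous. There are universal $O(n)$-invariant multilinear forms $\mathsf l,\mathsf q$, with $\mathsf q$ symmetric in its last two arguments, such that*
$$l_h(F,F')=\int\mathsf l(\nabla^mh,F,\nabla^mF'),\qquad q_h(F,F')=\int\mathsf q(\nabla^mh,\nabla^mh,F,F')$$
*have the following properties.*

*(i) If $h$ stays bounded in $C^m$ and tends to $0$ in $C^{m-1}$, then*
$$B_{g+th}(F,F)=B_g(F,F)+2t\,l_h(F,F)+t^2q_h(F,F)+R_{h,t}(F,F),$$
*where $R_{h,t}$ and $\partial_tR_{h,t}$ tend to $0$, uniformly for bounded $t$.*

*(ii) If $g$ is flat, $F_0$ is parallel, and $h$ and $F-F_0$ are $O(\epsilon)$ in $C^\infty$, then $R_{h,1}(F,F)=O(\epsilon^3)$.*

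*Proof.* Express the connection and curvature of $g+h$ through those of $g$. Then $B_{g+h}(F,F')$ is a finite sum of terms
$$\int\Phi(x,h)\big(\nabla^{i_1}h,\dots,\nabla^{i_s}h,\nabla^aF,\nabla^bF'\big)\,dv_g,\qquad i_\mu\ge1,$$
with $\Phi$ smooth and total order $\sum i_\mu+a+b\le2m$. The terms of total order $2m$ are exactly those free of the curvature of $g$, and their coefficients are universal.

If one factor has order above $m$, integrate by parts until it has order $m$. The other factors then have total order at most $m$. So we may assume that every factor has order at most $m$, which proves continuity. We also symmetrise in $F,F'$.

For (i), replacing $\Phi(x,th)$ by $\Phi(x,0)$ makes an error of the allowed kind. So does discarding any term containing $\nabla^ih$ with $1\le i<m$. The remaining terms without $h$ sum to $B_g$. A term with one factor $\nabla^mh$ and with $a,b<m$ is
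$$O(\|h\|_{C^{m-1}})\|F\|_m\|F'\|_m,$$
by one more integration by parts. The terms left over have total order $2m$, and they define $\mathsf l$ and $\mathsf q$.

For (ii), all terms have total order $2m$, and each differentiated factor is $O(\epsilon)$. Modulo $\epsilon^3$, only terms with exactly two differentiated factors survive. Both factors then have order $m$, so these are the terms retained above. ∎

## 3. Oscillations produce potentials

A *polarisation* is a pair $(\xi,a)$, where $\xi$ is a unit covector and $a$ is a trace-free symmetric 2-tensor with $a\xi=0$. Define endomorphisms of $\Lambda^p$ by
$$\langle S_1F,F'\rangle=\mathsf l(2\xi^{\otimes m}\otimes a,\,F,\,\xi^{\otimes m}\otimes F'),$$
$$\langle S_2F,F'\rangle=\mathsf q(2\xi^{\otimes m}\otimes a,\,2\xi^{\otimes m}\otimes a,\,F,F'),$$
$$S(\xi,a)=\tfrac12\,(S_2-S_1^*\Pi_\xi S_1).$$
Note that $S$ is quadratic in $a$.

A *potential* is a bounded measurable field $V$ of symmetric endomorphisms of $\Lambda^p$. We write $V(F,F')=(VF,F')$. Call $V$ *attainable at $g$* if there are smooth $h_j\to0$ in $C^{m-1}$ and bounded operators $C_j:Z\to E$ with the following property. On every bounded $t$-interval, $T_j(t)=1-tC_j$ is invertible for large $j$, and
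$$B_{g+th_j}\big(T_j(t)\,\cdot\,,T_j(t)\,\cdot\,\big)\longrightarrow B_g+t^2V\qquad\text{in }C^1\text{ with respect to }t.\tag{1}$$
Such a $T_j(t)$ maps $E$, and every cohomology class, bijectively to itself.

**Proposition 4.** *Let $(\xi_\mu,a_\mu)$, $1\le\mu\le N$, be bounded fields of polarisations, continuous outside a closed null set. Then $\sum_\mu S(\xi_\mu,a_\mu)$ is attainable.*

*Proof.* **One smooth wave.** Suppose first that $N=1$, that $a$ is smooth, and that $\xi=d\varphi/|d\varphi|$ near $\operatorname{supp}a$, with $\varphi$ smooth and $d\varphi\neq0$ there. Put
$$h_\lambda=2(\lambda|d\varphi|)^{-m}\cos(\lambda\varphi)\,a.$$
Lemma 3(i) applies. Writing $l_\lambda,q_\lambda$ for its forms, we have
$$|l_\lambda(F,F')|\lesssim\|F\|_0\|F'\|_m,\qquad |q_\lambda(F,F')|\lesssim\|F\|_0\|F'\|_0.\tag{2}$$
Let $B^+=B_g+\Lambda(\cdot,\cdot)$, and define $C_\lambda F\in E$ by
$$B^+(C_\lambda F,e)=l_\lambda(F,e)\qquad(e\in E).$$
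Then $\|C_\lambda F\|_m\lesssim\|F\|_0$.

For smooth $F$, integration by parts gives $l_\lambda(F,\cdot)=(f_\lambda,\cdot)$. Here $f_\lambda$ is a finite sum of terms $\lambda^je^{\pm i\lambda\varphi}u_j^\pm$ with smooth amplitudes, and its leading part is $(\lambda|d\varphi|)^m\cos(\lambda\varphi)S_1F$. The standard expansion of a pseudodifferential operator on oscillatory functions gives, uniformly on $M$,
$$C_\lambda F=G_\Lambda f_\lambda=(\lambda|d\varphi|)^{-m}\cos(\lambda\varphi)\,\Pi_\xi S_1F+O(\lambda^{-m-1}).$$
Since $\cos^2(\lambda\varphi)$ and $\sin^2(\lambda\varphi)$ tend weakly to $\frac12$, we obtain, with $V=S(\xi,a)$,
$$\|C_\lambda F\|_0\to0,\qquad q_\lambda(F,F)-B^+(C_\lambda F,C_\lambda F)\to V(F,F).\tag{3}$$
These expressions obey uniform $L^2$ bounds, and the unit ball of $Z$ is precompact in $L^2$. Hence (3) holds uniformly on that ball. In particular $\|C_\lambda^2\|_{Z\to Z}\to0$, so $1-tC_\lambda$ is invertible for bounded $t$ and large $\lambda$.

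Next, uniformly on the unit ball,
$$B^+(C_\lambda F,F)=l_\lambda(F,F)+o(1).\tag{4}$$
To see this, split the second argument into its exact and Hodge-harmonic parts. On the exact part, (4) is the definition of $C_\lambda$. The harmonic part lies in a fixed finite dimensional space of smooth forms. On it the left side is $o(1)$ by (3), and the right side is $o(1)$ by one integration by parts.

Now substitute $F-tC_\lambda F$ into Lemma 3(i). By (2)–(4), the linear terms in $t$ cancel, leaving
$$B_g(F,F)+t^2\big(q_\lambda(F,F)-B^+(C_\lambda F,C_\lambda F)\big)+o(1).$$
The errors other than the one from $R$ are polynomials in $t$ whose coefficients tend to zero. This proves (1).

**The general case.** By a diagonal argument, attainability is preserved under norm limits of the forms $V$. By Rellich's theorem, it is therefore preserved under bounded weak-$*$ limits of potentials.

For $N=1$, cover all but a set of small measure by finitely many disjoint small coordinate cubes on which $\xi,a$ are nearly constant. On each cube, take a linear $\varphi$ with $d\varphi$ close to $\xi$. Replace $a$ by a constant approximation, project it onto the trace-free tensors annihilating $d\varphi$, and cut it off near the boundary of the cube. Together these data form one smooth wave. The resulting potentials converge boundedly and in measure to $S(\xi,a)$.

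For general $N$, divide each cube of a fine partition into $N$ equal slabs, and use $(\xi_\mu,\sqrt N a_\mu)$ on the $\mu$-th slab. These potentials are attainable by the case $N=1$, and they converge weak-$*$ to the sum. ∎

## 4. Computation of the potential

**Proposition 5.** *Take orthonormal coordinates $x^1,\dots,x^{n-1},y$ with $\xi=dy$ and $a=\sum a_i(dx^i)^2$. Put*
$$a_I=\sum_{i\in I}a_i,\qquad\theta=\frac{p}{2(2p+1)}.$$
*There is $\kappa=\kappa(n,p)>0$ such that*
$$S\,dx^I=\kappa\,(a_I^2-\theta|a|^2)\,dx^I\qquad(|I|=p),$$
$$S\,(dy\wedge dx^J)=-\frac{n}{2p}\,\kappa\,(a_J^2-\theta|a|^2)\,dy\wedge dx^J\qquad(|J|=p-1).$$

### 4.1 An energy formula

We use the Fefferman–Graham normal form [FG, Chapters 3–4]. There is a family $g_r$, smooth in $\rho=-r^2/2$, with $g_0=g$, whose Taylor coefficients through $r^{n-2}$ are natural tensors of $g$. The metric $g_+=r^{-2}(dr^2+g_r)$ satisfies $\operatorname{Ric}(g_+)+ng_+=O(r^{n-2})$ in coordinate components, and
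$$\tilde g=2\rho\,dz^2+2z\,dz\,d\rho+z^2g_r$$
is an ambient metric. For $\rho<0$ we have $\tilde g=-ds^2+s^2g_+$, where $s=zr$.

Let $X=z\partial_z$, identified with its dual 1-form, and let $\nu=|X|^2=2\rho z^2$. Then $\tilde\nabla X=\tilde g$ and $d\nu=2X$. Write $[u]$ for the coefficient of $r^{2m}$ in $u$.

The next lemma is in the spirit of [GZ] and [AG]. We derive it directly from the definition in [BG].

**Lemma 6.** *There is $\gamma=\gamma(n,p)\neq0$ with the following property. Let $U$ be a smooth closed $p$-form on $M\times\{|\rho|<\rho_0\}$ which restricts to $F$ at $\rho=0$. Suppose its pullback to the ambient space satisfies $\tilde\delta U=O(\rho^m)$. Then*
$$B_g(F,F)=\gamma\Big[\int_M|U|^2_{dr^2+g_r}\,dv_{g_r}\Big].$$

*Proof.* By [BG, §4.1 and the identities preceding Proposition 4.3], $Q_p$ is a nonzero multiple of
$$q^p\,\iota(Y)\iota(X)\,\Box_m\,\varepsilon(X)\varepsilon(Y)\,q_p.$$
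Here $\Box_m$ is the self-adjoint part of the operator induced by $\tilde\Delta^m$, where $\tilde\Delta$ is the ambient form Laplacian. The map $q_p$ is pullback to the cone $\rho=0$, the map $q^p$ is its dual, and $Y\equiv d\log z$ modulo $X$.

So, with $W=d\log z\wedge U$, the number $B_g(F,F)$ is a universal nonzero multiple of
$$\mathcal I=\int_M\langle X\wedge W,\tilde\Delta^m(X\wedge W)\rangle\big|_{z=1,\rho=0}\,dv_g.$$
We have $dW=0$, $\iota_XW=U$, and $[\tilde\Delta,\varepsilon(X)]=-2d$ [BG, Table 2]. Hence $\tilde\Delta^m(X\wedge W)=X\wedge\tilde\Delta^mW$. Since $X$ is null on the cone, the integrand equals $-\langle X\wedge U,\tilde\Delta^mW\rangle$.

For $\Phi$ homogeneous of degree $-n-2$ in $z$, with a finite order pole at $\rho=0$, put
$$\operatorname{Res}\Phi=\operatorname{res}_{\rho=0}\int_M\Phi|_{z=1}\,dv_{g_r}.$$
The ambient volume density is $z^{n+1}dz\,d\rho\,dv_{g_r}$. It follows that $\operatorname{Res}$ annihilates divergences of homogeneous vector fields: the $z$-derivative vanishes by homogeneity, the $\rho$-derivative has no residue, and the rest integrates to zero over $M$. We may therefore integrate by parts:
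$$\mathcal I=-2\operatorname{Res}\langle\nu^{-1}X\wedge U,\tilde\Delta^mW\rangle=-2\operatorname{Res}\langle\tilde\Delta^m(\nu^{-1}X\wedge U),W\rangle.$$

The form $\nu^{-j}X\wedge U$ is closed. From $\iota_XU=0$ and $\tilde\nabla_XU=-pU$ we get
$$\tilde\delta(\nu^{-j}X\wedge U)=-2(m+1-j)\nu^{-j}U-\nu^{-j}X\wedge\tilde\delta U.$$
For $j\le m$ the last term is smooth. So, modulo smooth forms,
$$\tilde\Delta(\nu^{-j}X\wedge U)\equiv4j(m+1-j)\,\nu^{-j-1}X\wedge U.$$
Iterating gives $\mathcal I=-2\cdot4^m(m!)^2\operatorname{Res}\big(\nu^{-m-1}|U|^2_{\tilde g}\big)$. At $z=1$ we have $|U|^2_{\tilde g}=|U|^2_{dr^2+g_r}$, and the lemma follows. ∎

### 4.2 Proof of Proposition 5

**Reduction to a torus.** On $(\mathbb R/2\pi\mathbb Z)^n$ take
$$g^\epsilon=dy^2+\sum_ie^{2\epsilon a_i\cos y}(dx^i)^2,\qquad F=F_0+\epsilon\cos y\,H,$$
with $F_0,H$ constant and $H=\Pi_\xi H$. By Lemma 3(ii),
$$(2\pi)^{-n}B_{g^\epsilon}(F,F)=\tfrac{\epsilon^2}2\big(|H|^2+2\langle S_1F_0,H\rangle+\langle S_2F_0,F_0\rangle\big)+O(\epsilon^3).\tag{5}$$
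Thus $\langle SF_0,F_0\rangle$ is the minimum over $H$ of the $\epsilon^2$-coefficient.

The reflections $x^i\mapsto-x^i$ commute with $S_1$ and $S_2$, and they act by distinct characters on the basis forms in the proposition. So $S_1,S_2,S$ are diagonal in that basis. The minimising $H$ is $0$ for $F_0=dx^I$, and is a multiple of $F_0$ for $F_0=dy\wedge dx^J$.

**The metric $g_r$.** By naturality and symmetry, through order $r^{2m}$,
$$g_r=e^{2\alpha}dy^2+\sum_ie^{2\beta_i}(dx^i)^2,$$
where $\alpha,\beta_i$ depend on $(r,y,\epsilon)$. Put $v=\alpha+\sum\beta_i$ and $\mathcal D_j=\partial_r^2-\frac jr\partial_r$. Primes and dots denote $r$- and $y$-derivatives. Modulo $r^{2m}$, the tangential Einstein equations are
$$\begin{aligned}
\mathcal D_{n-1}\beta_i-v'/r+v'\beta_i'&=-e^{-2\alpha}\big(\ddot\beta_i+(\dot v-2\dot\alpha)\dot\beta_i\big),\\
\mathcal D_{n-1}\alpha-v'/r+v'\alpha'&=-e^{-2\alpha}\sum_i\big(\ddot\beta_i+\dot\beta_i^2-\dot\alpha\dot\beta_i\big).
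\end{aligned}\tag{6}$$
They determine the coefficients through $r^{2m}$ recursively. Since $\sum a_i=0$, the solution satisfies
$$\beta_i=\epsilon a_if(r)\cos y+O(\epsilon^2),\qquad\alpha,v=O(\epsilon^2).$$
Here $f=\sum_{j\le m}f_jr^{2j}$ solves $\mathcal D_{n-1}f\equiv f$ modulo $r^{2m}$; explicitly,
$$f_0=1,\qquad 2j(2j-n)f_j=f_{j-1}.$$

Let $c_j$ be the coefficient of $r^{2j}$ in $f^2$. Modulo $r^{2m}$ we have
$$\mathcal D_{n-1}(f^2)=2f^2+2f'^2,\qquad (f'^2)'=\tfrac{2(n-1)}rf'^2+(f^2)'.$$
Eliminating the coefficients of $f'^2$ gives
$$c_j=-\frac{n+1-2j}{j(n-2j)(n-j)}\,c_{j-1}\qquad(1\le j\le m).$$
In particular $(-1)^mc_m>0$.

Let $\bar\alpha,\bar\beta_i,\bar v$ be the $y$-averages of the coefficients of $\epsilon^2r^{2m}$. Averaging (6) gives
$$-4mp\,\bar\beta_i=2m\bar v,\qquad-4mp\,\bar\alpha=2m\bar v-\tfrac12|a|^2c_{m-1}.$$
Summing these $n$ equations, we find
$$\bar v=\frac{|a|^2c_{m-1}}{8m(n-m)}=-\frac\theta2c_m|a|^2,\qquad\bar\beta_i=-\frac{\bar v}{2p},\qquad\bar\alpha=\bar v+\frac{n-1}{2p}\bar v.\tag{7}$$

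**Extensions and the constant $\gamma$.** We have $\tilde\delta U=s^{-2}\delta_{g_+}U$. Hence $U=dx^I$ satisfies the hypothesis of Lemma 6. So does $U=d\psi\wedge dx^J$, with $\psi(r,y)$ an even polynomial in $r$, provided that
$$r^{2m+1}\partial_r\big(r^{-2m-1}e^{v-2\beta_J}\psi'\big)+\partial_y\big(e^{v-2\beta_J-2\alpha}\dot\psi\big)=O(r^{2m}).\tag{8}$$
Here $\beta_J=\sum_{i\in J}\beta_i$. Write $\mathcal D=\mathcal D_{2m+1}$. Since $\mathcal Dr^{2j}=4j(j-m-1)r^{2j-2}$, equation (8) has a unique solution of degree at most $2m$ with prescribed $\psi(0,y)$.

For even polynomials $u,w$, the derivative of $r^{-2m-1}uw'$ has no residue. Therefore
$$[uw+u'w']=[u(w-\mathcal Dw)].\tag{9}$$

For the flat metric and $\psi(0,y)=\sin y$, the solution is $\psi=u_0(r)\sin y$, where
$$u_0(0)=1,\qquad u_0-\mathcal Du_0=\frac{r^{2m}}{(-4)^m(m!)^2}.$$
In this case $(2\pi)^{-n}B(F,F)=\frac12$. Lemma 6 and (9) give
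$$\gamma\,[u_0^2+u_0'^2]=1,\qquad\gamma=(-4)^m(m!)^2.$$
Set $\kappa=\gamma c_m>0$.

**The case $F_0=dx^I$.** The energy density is $e^{v-2\beta_I}$. By (7), the $\epsilon^2$-coefficient in (5) is
$$\gamma\Big(\bar v-2\sum_{i\in I}\bar\beta_i+a_I^2c_m\Big)=\kappa(a_I^2-\theta|a|^2).$$

**The case $F_0=dy\wedge dx^J$.** Now $\psi=y+\epsilon u(r)\sin y+O(\epsilon^2)$, where $\psi-y$ is periodic and $H=u(0)F_0$. Equation (8) gives $u-\mathcal Du\equiv2a_Jf$ modulo $r^{2m}$. The recursion for $f_j$ shows that
$$u_*=\frac{a_J}{p}(nf-rf')$$
satisfies $u_*-\mathcal Du_*=2a_Jf$ exactly. Thus $u=u_*+\eta u_0$, with $\eta\in\mathbb R$ free.

The energy density is $e^{v-2\beta_J}(\psi'^2+e^{-2\alpha}\dot\psi^2)$. So the $\epsilon^2$-coefficient in (5) is
$$\gamma\Big(\bar v-2\sum_{i\in J}\bar\beta_i-2\bar\alpha+a_J^2c_m+\big[\tfrac12(u^2+u'^2)-2a_Jfu\big]\Big).$$
By (7), the first three terms sum to $-\frac np\bar v=\frac n{2p}\theta c_m|a|^2$. By (9), the square bracket equals
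$$-a_J[fu_*]+\frac{\eta^2}{2\gamma}=-\frac{n-m}p\,a_J^2c_m+\frac{\eta^2}{2\gamma}.$$
After multiplication by $\gamma$, the minimum is at $\eta=0$. Since $n-m-p=n/2$, it equals $-\frac n{2p}\kappa(a_J^2-\theta|a|^2)$. ∎

As an independent check, for $m=1$ one can insert into (5) the explicit operator $Q=d\delta+2\mathsf J-4\mathsf P\sharp$ of [BG, §5]. This gives the same two formulas, with $\kappa=2/p$.

### 4.3 Algebraic consequences

**Lemma 7.**

1. *Some $S_*=S(\xi,a)$ satisfies $S_*\omega=-\omega$, where $\omega=dx^1\wedge\dots\wedge dx^p$.*
2. *If $\tau\ne0$, then $\operatorname{sign}(\tau)\,\mathrm{Id}$ is a finite sum of endomorphisms $S(\xi,a)$.*
3. *For every nonzero $F\in\Lambda^p$, some polarisation has $\langle S(\xi,a)F,F\rangle\ne0$.*

*Proof.* For part 1, note that $p+2\le n-1$. Take $a_{p+1}=-a_{p+2}\neq0$ and all other $a_i=0$, and rescale.

For part 2, the identity $\sum_{|I|=j}a_I^2=\binom{n-3}{j-1}|a|^2$ and Proposition 5 give
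$$\operatorname{tr}S=\kappa|a|^2\binom{n-1}{p-1}\frac{m\,\tau}{p(2p+1)(n-1)(n-2)}.$$
Since $\Lambda^p$ is irreducible under $O(n)$, the average of the $O(n)$-orbit of $S$ is a scalar with the sign of $\tau$. This average lies in the convex hull of the compact orbit, which proves part 2.

Part 3 follows unless $\tau=0$. In that case $p\mid2m$ and
$$0<m(2m-9)=6p+2m/p\le14m,$$
so $5\le m\le11$. The discriminant of $\tau$, as a quadratic in $p$, takes the respective values
$$-215,\ \ 36,\ \ 889,\ \ 2752,\ \ 6129,\ \ 11620,\ \ 19921.$$
Only $36$ is a square. Hence $(n,p)=(14,1)$ or $(16,2)$.

If $p=1$, take $\xi=F/|F|$ and $a\ne0$. Then $\langle SF,F\rangle>0$.

If $(n,p)=(16,2)$, write $F=\sum_{i=1}^8\lambda_i\,e^{2i-1}\wedge e^{2i}$ in an orthonormal basis, with $|\lambda_1|$ minimal. Take $\xi=e^1$ and $a=(e^3)^2-(e^4)^2$. Then
$$\langle SF,F\rangle=-2\kappa\theta\,(|F|^2-5\lambda_1^2)<0.\qquad∎$$

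## 5. Proofs of Theorem 1 and Theorem 2(b)–(d)

**Openness.** By Lemma 3 and (F1), $\mathcal U_p$ is $C^m$-open.

**Nonemptiness.** Choose $g$ minimising the nullity $d$ of $B_g|_E$, and let $K$ be the radical. Suppose $d>0$, and take $0\ne F\in K$. This form is smooth. Apply Lemma 7(3) at a point where $F\neq0$, extend the polarisation continuously, and cut off $a$ in a small neighbourhood. By Proposition 4, this gives an attainable $V$ with $V(F,F)\ne0$.

We claim that $(B_g+t^2V)|_E$ has nullity less than $d$ for some $t>0$. Otherwise, take $t_j\downarrow0$ and orthonormal $d$-tuples $(e_{j,i})_i$ in the radicals. By (F1), they subconverge to a basis of $K$. But
$$0=(B_g+t_j^2V)(e_{j,i},F)=t_j^2\,V(e_{j,i},F),$$
so $V(K,F)=0$, a contradiction.

For such a $t$, (1) and (F1) show that $B_{g+th_j}|_E$ has nullity less than $d$ for large $j$. This contradicts minimality. Hence $d=0$.

**Density.** Let $g_1\in\mathcal U_p$, and let $g_0$ be any metric. The forms $B_{(1-t)g_0+tg_1}|_E$ define a real analytic family of Fredholm operators near $[0,1]$, invertible at $t=1$. By the analytic Fredholm theorem, the family is invertible at all but finitely many $t\in[0,1]$. So $\mathcal U_p$ is $C^\infty$-dense.

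Put $\mathcal U=\bigcap_{p=1}^{n/2-1}\mathcal U_p$. It is open and dense, has the segment property, and is conformally invariant because the $L_k$ are. Section 2 gives the Hodge isomorphism in degrees $1,\dots,n/2-1$.

The remaining assertions hold for every metric: $L_{n/2-1}=\delta d$, and $\mathcal H^0$ and $\mathcal H^{n/2}$ are the usual harmonic spaces. This proves Theorem 1. ∎

**Theorem 2(b).** Fix any $g$. Choose normal coordinates at a point, and an orthonormal frame agreeing with them there. Let $V=S_*$ in this frame on a small ball, and $V=0$ elsewhere. Then $V$ is attainable, and $\langle V\omega,\omega\rangle<0$ on the ball.

Take $N$ nonzero bump functions $\chi_i$ with disjoint supports in the ball. For large $\lambda$, the exact forms
$$d\big(\lambda^{-1}\chi_i\sin(\lambda x^1)\,dx^2\wedge\dots\wedge dx^p\big)=\chi_i\cos(\lambda x^1)\,\omega+O(\lambda^{-1})$$
span an $N$-dimensional space on which $V$ is negative definite. So is $B_g+t^2V$ for a large fixed $t$. By (1), $B_{g+th_j}|_E$ has index at least $N$ for large $j$. This index is the number of negative eigenvalues of $L_{p-1}$, and $g+th_j\to g$ in $C^{m-1}$.

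**Theorem 2(c).** Take $N>\operatorname{ind}B_g|_E$ in the preceding argument. By (F2), the segment from $g$ to $g+th_j$ contains a metric outside $\mathcal U_p$.

**Theorem 2(d).** Use an orthonormal frame that is continuous off a closed null set. Lemma 7(2) and Proposition 4 show that $V=\mathrm{Id}$ is attainable. For large $t$, the form $B_g+t^2V$ is coercive. By (1), so is $B_{g+th_j}$ for large $j$. ∎

## 6. Proof of Theorem 2(a)

It suffices to find metrics $g'$ and forms $e\in E$ such that
$$B_{g'}(e,E)=0,\qquad B_{g'}(e,F)\ne0\ \text{ for some }F\in\mathfrak c.\tag{10}$$
Indeed, $B_{g'}(e,F)$ is then the same nonzero number for all $F\in\mathfrak c$, whereas it would vanish for a conformally harmonic $F$.

We first solve the analogous problem with a potential, using the Birman–Schwinger reduction, and then apply Proposition 4.

### Step 1. A Euclidean model

Let $G_0$ be the Fourier multiplier $|\zeta|^{-2m}\Pi_\zeta$ on $\mathbb R^n$. Since $0<2m<n$, it is convolution with a locally integrable kernel, homogeneous of degree $2m-n$.

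*Claim. There is $0\le\chi\in C_c^\infty(\mathbb R^n)$ such that $u=G_0(\chi\omega)$ satisfies $\int\chi\langle S_*u,u\rangle<0$.*

Split $\zeta=(\zeta',\zeta'')\in\mathbb R^p\times\mathbb R^{n-p}$, so that
$$|\zeta|^2\Pi_\zeta\omega=|\zeta'|^2\omega+\zeta''\wedge\iota_{\zeta'}\omega.$$
Correspondingly, $u=u_\parallel\omega+u_\perp$ with $u_\perp\perp\omega$. First let $\chi$ be the Gaussian probability density with
$$\hat\chi=\exp(-|\zeta'|^2-|\zeta''|^2/\epsilon^2).$$
The measure $d\mu=(2\pi)^{-n}|\zeta'|^2|\zeta|^{-2m-2}d\zeta$ is homogeneous of degree $2p$. With $I=\int\hat\chi\,d\mu>0$, we get
$$\int\chi\,u_\parallel=\int\hat\chi^2\,d\mu=2^{-p}I.$$
The multiplier defining $u_\perp$ is odd in $\zeta'$. Using $|\sin(x'\cdot\zeta')|\le|x'||\zeta'|$, we get
$$|u_\perp(x)|\le|x'|\int|\zeta''|\hat\chi\,d\mu\le\epsilon|x'|\int\hat\chi^{1/2}d\mu=2^p\epsilon|x'|I.$$
Also $\int\chi|x'|^2=2p$. By Cauchy–Schwarz,
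$$\int\chi\langle S_*u,u\rangle=\int\chi\big(-u_\parallel^2+\langle S_*u_\perp,u_\perp\rangle\big)\le(-4^{-p}+C\epsilon^2)I^2,$$
with $C$ independent of $\epsilon$. This is negative for small $\epsilon$. Cutting off $\chi$ far out preserves negativity, by dominated convergence. The claim follows.

Let $\mathbb B$ be a ball about $0$ containing $\operatorname{supp}\chi$, and put $V_0=\chi S_*$. On $L^2(\mathbb B;\Lambda^p)$, the operator $G_0$ is compact and nonnegative. Put
$$R=G_0^{1/2},\qquad A=RV_0R,\qquad b=RV_0\omega.$$
The claim says that $(Ab,b)<0$. So the compact self-adjoint operator $A$ has an eigenvalue $\mu_0<0$ whose eigenspace is not orthogonal to $b$.

The generalised $\mu_0$-eigenspace of $G_0V_0=R(RV_0)$ is $N_0=R\ker(A-\mu_0)$. For $\phi\in\ker(A-\mu_0)$,
$$V_0(R\phi,R\phi)=\mu_0\|\phi\|^2,\qquad V_0(R\phi,\omega)=(\phi,b).$$
Thus $V_0$ is negative definite on $N_0$, and some $e_0\in N_0$ has $\int V_0e_0\ne0$ in $\Lambda^p$.

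### Step 2. Transplanting to $M$

By Theorem 1, it suffices to approximate a given $g\in\mathcal U_p$. Let $w$ be its conformal harmonic in $\mathfrak c$, and choose $x_0$ with $w(x_0)\ne0$. By irreducibility of $\Lambda^p$, there is an orthonormal frame at $x_0$ in which
$$\Big\langle\int V_0e_0,\ w(x_0)\Big\rangle\ne0.\tag{11}$$
Extend it to a smooth local orthonormal frame. Choose coordinates centred at $x_0$ that induce this frame at $x_0$ and satisfy $dv_g=dx$. For small $\epsilon$, the potential
$$V(x)=\epsilon^{-2m}V_0(x/\epsilon)$$
is attainable by Proposition 4.

Under dilation, $GV$ restricted to $\epsilon\mathbb B$ becomes $G^\epsilon V_0$ on $L^2(\mathbb B;\Lambda^p)$. Here $G^\epsilon$ is self-adjoint, with kernel $\epsilon^{n-2m}G(\epsilon x,\epsilon\tilde x)$.

Since $G$ is classical of order $-2m$, and $2m+1<n$, its kernel has the form
$$G(x,\tilde x)=k(x,x-\tilde x)+O(|x-\tilde x|^{2m-n+1}).$$
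The leading term is smooth in $x$ and homogeneous of degree $2m-n$ in its second argument, and $k(0,\cdot)$ is the kernel of $G_0$. Schur's test gives $G^\epsilon\to G_0$ in operator norm.

Consequently, the spectral subspace $N_\epsilon$ of $G^\epsilon V_0$ for a small disc about $\mu_0$ converges to $N_0$. For small $\epsilon$, the form $V_0$ is negative definite on $N_\epsilon$. By (11), the functional $V_0(\,\cdot\,,w(\epsilon\,\cdot))$ is nonzero there.

The operator $G^\epsilon V_0$ is symmetric for the inner product $-V_0$ on $N_\epsilon$. It is therefore diagonalisable there, with real negative eigenvalues. The functional is nonzero on one of its eigenspaces. Write the corresponding eigenvalue as $-t_0^{-2}$, with $t_0>0$, and fix $\epsilon$.

The radical $K$ of $(B_g+t_0^2V)|_E$ consists of the solutions of $e=-t_0^2GVe$. Restriction and dilation identify $K$ with the chosen eigenspace. Since $B_g(E,w)=0$, we conclude that
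$$V|_K\text{ is negative definite},\qquad(B_g+t_0^2V)(K,w)\ne0.\tag{12}$$

### Step 3. Replacing the potential by a metric

Let $b(t)=B_g+t^2V$, let $b_j(t)$ be the left side of (1), and put $d=\dim K$. By (F3), there is a small closed interval about $t_0$ on which $b(t)|_E$ is degenerate only at $t_0$, and across which its index increases by $d$.

For large $j$, the form $b_j(t)|_E$ has the same indices at the endpoints. By (F2), its nullities over the interval sum to at least $d$. Choose $d$ pairs $(t_{j,i},e_{j,i})$, with $e_{j,i}$ a unit vector in the radical of $b_j(t_{j,i})|_E$. Choose vectors belonging to the same parameter to be orthonormal.

Pass to a subsequence on which the pattern of coincidences among the parameters is fixed. By (F1), we may also assume that $t_{j,i}\to t_0$ and $e_{j,i}\to e_i\in K$.

If $t_{j,i}\ne t_{j,i'}$, then
$$\frac{b_j(t_{j,i})-b_j(t_{j,i'})}{t_{j,i}-t_{j,i'}}\,(e_{j,i},e_{j,i'})=0.$$
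The $C^1$ convergence in (1) gives $V(e_i,e_{i'})=0$. Thus the $e_i$ fall into groups that are each orthonormal and are mutually $V$-orthogonal. Since $V|_K$ is definite, they form a basis of $K$.

By (12), $b(t_0)(e_i,w)\ne0$ for some $i$. Hence $b_j(t_{j,i})(e_{j,i},w)\ne0$ for large $j$. So (10) holds with
$$g'=g+t_{j,i}h_j,\qquad e=T_j(t_{j,i})e_{j,i},\qquad F=T_j(t_{j,i})w.$$
These metrics converge to $g$ in $C^{m-1}$, which completes the proof of Theorem 2. ∎
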